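# Generic sheaves and fine moduli spaces on del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drézet proved that the general prioritary sheaf on $\mathbb P^2$ splits into semistable pieces, with one exception. We prove a splitting theorem on every del Pezzo surface and for every generically reduced component of the stack of torsion-free sheaves. We extend his codimension theorem for simple sheaves of rank one to all positive ranks, with a sharp bound, and answer his two questions on maximal fine moduli spaces for these surfaces in positive rank. On $\mathbb P^2$ we classify all quasi-projective fine moduli spaces of simple sheaves of positive rank.

## 1. Introduction

Let $X$ be a smooth complex projective surface with $-K$ ample. For a sheaf of rank $r$ put $d=-K\cdot c_1$. If $r>0$, put
$$\nu=c_1/r,\qquad \mu=d/r,\qquad \Delta=\nu^2/2-\mathrm{ch}_2/r .$$
By definition, $\mu$-semistable sheaves are torsion-free. A torsion-free sheaf $E$ is *prioritary* if $\operatorname{Ext}^2(E,E(-R))=0$ for some smooth rational curve $R$ with $R^2\ge0$. For $x\in X$, let $V_x$ be the unique nonsplit extension
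$$0\to\mathcal O\to V_x\to I_x\to0 .$$

Following Drézet [D, §2.3], a *fine moduli space* is an integral variety $M$ whose points are in bijection with an open set of isomorphism classes of sheaves of a fixed class $v\in K(X)$, subject to two conditions. The bijection is induced by flat families on an open cover of $M$. Every flat family of these sheaves, over any scheme of finite type, is Zariski locally pulled back from those families by a morphism to $M$.

The space is *global* if one family on all of $M$ suffices. This is automatic for simple sheaves [D, Prop. 2.8]. A sheaf is *admissible* if it belongs to some fine moduli space.

### Previous results

*Generic sheaves.* Drézet [D, Thm. 3.1] described the general prioritary sheaf on $\mathbb P^2$ when no semistable sheaf of its class exists. It is a sum of exceptional bundles, or $F^{p}\oplus G$ with $F$ exceptional and $G$ semistable, or a twist of $\mathcal O^{r-2}\oplus V_x$. On any del Pezzo surface, Kuleshov and Orlov [KO, Thm. 5.2] proved that a rigid bundle is a sum of exceptional bundles. Coskun and Huizenga [CH] computed the Harder–Narasimhan factors of general prioritary sheaves on Hirzebruch surfaces. On $\mathbb F_0$ and $\mathbb F_1$, for $\Delta\ge3/8$ and polarizations near $-K$, they showed that at most one factor is not semiexceptional.

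*Simple sheaves.* In a complete family of simple sheaves of rank one, those with torsion have codimension at least $4$ on $\mathbb P^2$ and at least $3$ on $\mathbb P^1\times\mathbb P^1$ [D, Thm. 4.2].

*Fine moduli spaces.* Drézet constructed fine moduli spaces containing unstable sheaves. He decided admissibility for simple sheaves on $\mathbb P^2$ that are cohomologically orthogonal to an exceptional bundle [D, Props. 5.1, 5.2]. His first three questions are:

1. Is every fine moduli space contained in a maximal one? Are there infinite strictly increasing chains?
2. Does a given sheaf lie in only finitely many maximal ones?
3. Which sheaves are admissible?

For bundles on curves of genus at least two, a separated schematic moduli space forces semistability [WZ, FWZ]. On $\mathbb P^2$, the birational models of the Gieseker space are Bridgeland moduli spaces [BMW, LZ]. This supplies fine moduli spaces but does not show that there are no others. To my knowledge, the three questions have remained open on $\mathbb P^2$.

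### New results

**Theorem A.** *Let $X$ be any del Pezzo surface.*

1. *The general member of any generically reduced irreducible component of the stack of torsion-free sheaves on $X$ is a direct sum $E=E_1\oplus\dots\oplus E_m$, where $\operatorname{Ext}^1(E_a,E_b)=0$ for $a\ne b$, and each $E_a$ is either $\mu$-stable or of the form $V_x\otimes L$ with $L$ a line bundle.*
2. *Conversely, every such sum is a smooth point of the stack, and all nearby sheaves are direct sums of deformations of the $E_a$.*
3. *If such a sum is prioritary, its distinct exceptional summands form a strong exceptional collection. Moreover, either at most one $E_a$ is non-exceptional, or all non-exceptional $E_a$ have the same $\nu$ and have $\Delta=1/2$.*

Prioritary sheaves and rigid bundles are smooth points of the stack. So Theorem A generalizes the splitting theorems of both Drézet and Kuleshov–Orlov, and part (1) assumes no vanishing of $\operatorname{Ext}^2$. (On $\mathbb P^2$, Drézet also gives formulas for the summands. We do not attempt such formulas on other surfaces.)

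By the universal property, the open substack defined by a fine moduli space is integral. Hence (1) describes the general member of *every* fine moduli space containing a torsion-free sheaf. It also shows that a component whose general member is indecomposable and not $\mu$-semistable is nowhere reduced. Drézet anticipated such non-reducedness for Strømme's unstable bundles [D, §1].

Let $\iota$ be the Fano index of $X$. It is $3$ for $\mathbb P^2$, $2$ for $\mathbb P^1\times\mathbb P^1$, and $1$ otherwise. Let $\operatorname{Spl}(v)$ be the algebraic space of simple sheaves of class $v$.

**Theorem B.** *Let $v$ have rank $r>0$. Then $\operatorname{Spl}(v)$ is smooth and of finite type, and the $\mu$-stable sheaves are dense in it. The sheaves that are not $\mu$-semistable have codimension at least $\iota+1$. Those with torsion have codimension at least $\iota r+1$. For every $X$ and $r$, the last bound is attained for some $v$.*

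**Theorem C.** *For sheaves of positive rank on $X$, simple or not, every increasing chain of fine moduli spaces is stationary. Every fine moduli space lies in a maximal one, and the same holds among global ones. A given sheaf lies in only finitely many maximal fine moduli spaces.*

On $\mathbb P^2$, let $M_\sigma(v)$ be the moduli space of objects of class $v$ stable for one of the usual Bridgeland conditions $\sigma=\sigma_{\beta,\alpha}$, recalled in §5.

**Theorem D.** *The quasi-projective fine moduli spaces of simple sheaves of positive rank on $\mathbb P^2$ are exactly the nonempty open subsets, consisting of sheaves, of the spaces $M_\sigma(v)$ with $v$ primitive of positive rank and $\sigma$ generic.*

*In particular, a simple sheaf of positive rank is admissible if and only if its class is primitive and it is $\sigma_{\beta,\alpha}$-stable for some $(\beta,\alpha)$.*

**Sources of ideas.** Theorem A is modelled on the work of Kac and Schofield on general quiver representations. Restriction to an anticanonical curve comes from [KO]. Lemma 3.1 is the duality underlying the Poisson structures of Tyurin and Bottacin, and its use for nilpotent endomorphisms echoes Laumon's work on the nilpotent cone. Lemma 2.1 adapts the dimension count of [DL]. Step 2 in §5 adapts Mumford's converse to geometric invariant theory, which is also used in [D, WZ, FWZ].

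## 2. A dimension count

Riemann–Roch gives
$$\chi(B,A)-\chi(A,B)=r_Bd_A-r_Ad_B.\tag{1}$$
For positive ranks, with $\nu=\nu(B)-\nu(A)$, it gives
$$\chi(A,B)=r_Ar_B\left(1+\tfrac12\nu(\nu-K)-\Delta(A)-\Delta(B)\right).\tag{2}$$
Serre duality reads $\operatorname{Ext}^2(B,A)=\operatorname{Hom}(A,B\otimes K)^*$. This group vanishes if $A$ and $B$ are $\mu$-semistable and $\mu(A)\ge\mu(B)$.

In the next lemma, objects lie in $\operatorname{Coh}X$ or in one of the tilted hearts of §5. The factors of a filtration are numbered starting from the subobject.

**Lemma 2.1.** *Let $E$ have a filtration with nonzero factors $E_1,\dots,E_m$ such that $\operatorname{Ext}^k(E_j,E_i)=0$ for $k\ge2$ and $i\le j$. Put*
$$e=\dim\operatorname{End}E,\qquad n=-\sum_{i<j}\chi(E_j,E_i),\qquad \gamma=\sum_{i<j}(r_jd_i-r_id_j).$$
*Near this point, the stack of filtered objects is smooth over the product of the stacks of the factors, and has dimension $-\chi(E,E)-n-\gamma$. Moreover*
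$$n\ge m-e,\qquad n+\gamma\le e-\chi(E,E).$$

*Proof.* Where $\operatorname{Ext}^k(B,A)=0$ for $k\ne0,1$, the extensions of $B$ by $A$ form a vector bundle stack of rank $-\chi(B,A)$. By induction, the map to the factors is smooth of relative dimension $n$. Its target is smooth of dimension $-\sum\chi(E_i,E_i)$. The dimension formula now follows from (1).

The dimension of a stack at a point is at least minus the dimension of the automorphism group, hence here at least $-e$. This gives the second inequality. The substack where the factors are isomorphic to the given $E_i$ has dimension $n-\sum\dim\operatorname{Aut}E_i\le n-m$. The same bound applied to it gives the first inequality. ∎

Forgetting the filtration is a representable morphism, so we obtain:

**Corollary 2.2.** *Among simple objects $E$ with $\operatorname{Ext}^{\ge2}(E,E)=0$, those admitting such a filtration with given classes of factors have codimension at least $n+\gamma\ge m-1+\gamma$.* ∎

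There are countably many numerical types of filtration. Since $\mathbb C$ is uncountable, a closed subset covered by loci of codimension at least $c$ of this kind itself has codimension at least $c$.

Let $E$ be a sheaf without zero-dimensional subsheaves, with torsion subsheaf $T$. Take the Harder–Narasimhan filtration of $T$ for the slope $\chi/d$. Continue it by a filtration of $E/T$ with $\mu$-stable factors of non-increasing slopes. We call the result a *standard filtration*.

Twisting by $K$ lowers both kinds of slope, so a standard filtration satisfies the hypothesis of Lemma 2.1. Every term of $\gamma$ is a nonnegative multiple of $\iota$, and
$$\gamma\ge r(E)\,d(T).\tag{3}$$

## 3. Proof of Theorem A

Fix a smooth curve $C\in|-K|$. It is elliptic. A subscript $C$ denotes restriction, which for torsion-free sheaves agrees with derived restriction. Note that $\deg E_C=d(E)$.

We use the following results of Atiyah [A] on bundles on $C$.

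- Stable bundles have coprime rank and degree.
- An indecomposable bundle is an iterated extension of $h$ copies of one stable bundle $S$. Its endomorphism algebra is $\mathbb C[t]/t^h$, and $t^{h-1}$ has image $S$.
- There are finitely many indecomposable bundles of given rank and determinant.

Consequently the set $\mathcal G$ of indecomposable bundles on $C$ whose determinant is restricted from $X$ is countable.

### 3.1. Restriction to $C$

**Lemma 3.1.** *Let $E$ be torsion-free. An endomorphism $\varphi$ of $E_C$ lifts to $E$ if and only if $\operatorname{tr}(\varphi\,\xi_C)=0$ in $H^1(\mathcal O_C)$ for all $\xi\in\operatorname{Ext}^1(E,E)$.*

*Proof.* Let $\epsilon\in\operatorname{Ext}^1(\mathcal O_C,K)$ be the class of $0\to K\to\mathcal O\to\mathcal O_C\to0$. View $\varphi$ as a map $E\to E\otimes\mathcal O_C$. The obstruction to lifting it is
$$(\mathrm{id}\otimes\epsilon)\varphi\in\operatorname{Ext}^1(E,E\otimes K)=\operatorname{Ext}^1(E,E)^*.$$
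By naturality of the trace, its Serre pairing with $\xi$ is the image of $\operatorname{tr}(\varphi\,\xi_C)$ under $\epsilon:H^1(\mathcal O_C)\to H^2(K)$. This map is an isomorphism because $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$. ∎

**Lemma 3.2.** *A general deformation of a $\mu$-stable sheaf $E$ restricts to a semistable vector bundle on $C$.*

*Proof.* The stack is smooth at $E$. There is an exact sequence
$$\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1_C(E_C,E_C)\to\operatorname{Ext}^2(E,E\otimes K)=\mathbb C .$$
Since $H^1(\mathcal O_X)=0$, the image of the first map lies in the trace-zero hyperplane. It therefore equals that hyperplane. So restriction is a smooth morphism to the stack of coherent sheaves on $C$ of fixed rank and determinant.

Semistable bundles are dense in the latter stack. Indeed, they are dense in the irreducible stack of sheaves of that rank and degree, and tensoring with $\operatorname{Pic}^0C$ permutes the determinants transitively. ∎

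Call a torsion-free sheaf $E$ *good* if the following conditions hold, the first three for every $\xi\in\operatorname{Ext}^1(E,E)$.

- **(G1)** For every subsheaf $A\subset E$, the image of $\xi$ in $\operatorname{Ext}^1(A,E/A)$ is zero.
- **(G2)** For every subsheaf $A\subset E_C$, the image of $\xi_C$ in $\operatorname{Ext}^1_C(A,E_C/A)$ is zero.
- **(G3)** For every $G\in\mathcal G$ and every $u:G\to E_C$, we have $\xi_Cu=0$.
- **(G4)** The slope Harder–Narasimhan factors of $E$ restrict to semistable bundles on $C$.

A direct summand of a good sheaf is good. For (G1)–(G3), extend $\xi$ by zero. For (G4), use that Harder–Narasimhan filtrations commute with direct sums.

**Lemma 3.3.** *A very general member of a generically reduced component is good.*

*Proof.* The component is generically smooth. Choose a smooth irreducible variety $Y$ with a smooth morphism to the stack, with image in this component. The Kodaira–Spencer maps of the resulting family $(E_y)$ are surjective.

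Stratify the relative Quot scheme of this family into countably many smooth irreducible varieties. By generic smoothness, for very general $y$, every stratum is smooth over $Y$ at all of its points above $y$. So every quotient of $E_y$ extends along every tangent vector at $y$. The obstruction to such an extension is the class in (G1), so (G1) holds. The same argument for the flat family $(E_y)_C$ gives (G2).

For $G\in\mathcal G$, the dimension of $\operatorname{Hom}(G,(E_y)_C)$ is constant on a dense open subset of $Y$. There every homomorphism extends locally over $Y$, by Grauert's theorem. Since $\mathcal G$ is countable, this gives (G3).

For (G4), shrink $Y$ so that a relative Harder–Narasimhan filtration with flat factors exists [HL, §2.3]. Then (G4) is an open condition, and we need one point satisfying it. Take a standard filtration of any $E_y$. By Lemma 2.1, the map from filtered sheaves to their factors is open near this point.

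By Lemma 3.2, some member of the family therefore has a filtration with $\mu$-stable factors of the same classes, all restricting to semistable bundles. Its Harder–Narasimhan factors are iterated extensions of such factors of equal slope. So it satisfies (G4). ∎

### 3.2. Indecomposable good sheaves

**Proposition 3.4.** *An indecomposable good sheaf $E$ is $\mu$-stable or isomorphic to some $V_x\otimes L$.*

*Proof.* Every endomorphism of $E$ is a scalar plus a nilpotent. Hence *no idempotent of $E_C$ other than $0$ and $1$ lifts to $E$.*

**Step 1: $E$ is $\mu$-semistable.** Otherwise let $i:A\to E$ be the first step of its Harder–Narasimhan filtration, and put $B=E/A$. By (G4),
$$\operatorname{Ext}^1_C(B_C,A_C)=\operatorname{Hom}(A_C,B_C)^*=0 .$$
So $i_C$ has a retraction $p$. By (G1), for every $\xi$ we can write $\xi i=i\xi'$ with $\xi'\in\operatorname{Ext}^1(A,A)$. Then
$$\operatorname{tr}(i_Cp\,\xi_C)=\operatorname{tr}(p\,\xi_Ci_C)=\operatorname{tr}(\xi')|_C=0,$$
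because $H^1(\mathcal O_X)=0$. By Lemma 3.1 the idempotent $i_Cp$ lifts, a contradiction.

Thus $E_C$ is a semistable bundle. Also $\operatorname{End}E\to\operatorname{End}E_C$ is injective, since $\operatorname{Hom}(E,E\otimes K)=0$.

**Step 2: if $E$ is simple, it is $\mu$-stable.** Let $A\subset E$ be a nonzero proper saturated subsheaf of slope $\mu(E)$, and put $B=E/A$. The map $\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(A,B)$ is onto, because $\operatorname{Ext}^2(E,A)=\operatorname{Ext}^2(B,B)=0$. By (G1), $\operatorname{Ext}^1(A,B)=0$. So, whether or not $E$ is simple,
$$\chi(B,A)=\chi(A,B)=\hom(A,B)\ge0.\tag{4}$$
If $E$ is simple, then $\operatorname{Hom}(B,A)=0$ and $\operatorname{Ext}^1(B,A)\neq0$. Since $\operatorname{Ext}^2(B,A)=0$, this contradicts (4).

From now on assume that $E$ is not simple.

**Step 3: $E_C$ is indecomposable and $\operatorname{End}E=\operatorname{End}E_C$.** The bundle $E_C$ has a nonzero nilpotent endomorphism. So it has either a non-stable indecomposable summand or two isomorphic stable summands. In both cases there is $\psi\in\operatorname{End}E_C$ with $\psi^2=0$ whose image is a stable bundle $S$ of slope $\mu(E)$. Put $\rho=r(S)$.

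The map $\psi$ factors as $E_C\to E_C/S\to S\to E_C$. By (G2) and cyclicity of the trace, $\operatorname{tr}(\psi\,\xi_C)=0$ for all $\xi$. So $\psi$ lifts to an endomorphism of $E$. Let $I$ be the image of the lift.

Being both a subsheaf and a quotient of $E$, the sheaf $I$ has slope $\mu(E)$, and so does its saturation. Hence $E/I$ has only zero-dimensional torsion and is locally free outside a finite set. Its restriction to $C$ is the vector bundle $E_C/S$. It follows that $E/I$ has rank $r(E)-\rho$ and is locally free along $C$. Therefore
$$\det S=(\det I)_C .$$

Let $G$ be an indecomposable summand of $E_C$ with stable factor $S$. Then $G\in\mathcal G$. By (G3) and Lemma 3.1, every endomorphism of $E_C$ factoring through $G$ lifts. Applying this to the projector onto $G$ shows that $E_C=G$, and then all endomorphisms lift. Thus
$$\operatorname{End}E=\mathbb C[t]/t^h,\qquad r(E)=h\rho,\qquad h\ge2 .$$

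**Step 4: $E\cong V_x\otimes L$.** For $1\le i\le h$ put $E_i=\ker t^i/\ker t^{i-1}$. These sheaves are nonzero and $\mu$-semistable of slope $\mu(E)$. The denominator of that slope is $\rho$, and their ranks add up to $h\rho$. So each has rank $\rho$ and is $\mu$-stable.

Put $A=\ker t^{h-1}$ and $B=E_h$. The map $t^{h-i}$ embeds $B$ in $E_i$, with cokernel of some finite length $k_i$. Hence
$$\chi(E_i,B)=\chi(B,B)+k_i\rho,\qquad 1\ge\chi(E_i,E_i)=\chi(B,B)+2k_i\rho.\tag{5}$$

Suppose $\chi(B,B)\ge0$. Then all $k_i$ vanish, so all $E_i$ are isomorphic to $B$. If $\chi(B,B)=1$, then $B$ is rigid and $E\cong B^h$, a contradiction. If $\chi(B,B)=0$, then (4) gives $\operatorname{Hom}(A,B)=0$, although $A$ surjects onto $E_{h-1}\cong B$.

So $\chi(B,B)\le-1$. By (5),
$$\chi(E_i,B)=\tfrac12\big(\chi(B,B)+\chi(E_i,E_i)\big)\le0 .$$
By (4), the sum of these numbers over $i<h$ is nonnegative, so each is zero. This forces $\chi(B,B)=-1$ and, for $i<h$, $\chi(E_i,E_i)=1$ and $k_i\rho=1$.

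Thus $\rho=1$, $B=I_x\otimes L$, and $E_i=L$ for $i<h$. It follows that $A=L^{\oplus(h-1)}$. Since $\operatorname{Ext}^1(I_x,\mathcal O)=\mathbb C$ and $E$ is indecomposable, we get $h=2$ and $E=V_x\otimes L$. ∎

### 3.3. End of the proof

**(1)** Decompose a very general member into indecomposables. By Lemma 3.3 and Proposition 3.4, the summands have the stated form. Condition (G1) for $E_a\subset E$ gives $\operatorname{Ext}^1(E_a,E_b)=0$ for $b\ne a$.

Sums of this form, with prescribed classes of summands, give a constructible subset of $Y$. Countably many such subsets cover the very general points. So one of them contains a dense open set.

**(2)** Each $E_a$ is $\mu$-semistable, hence unobstructed. Direct sum defines a map from the product of their miniversal deformation spaces to that of $E$. This map has smooth source and is an isomorphism on tangent spaces. It is therefore an isomorphism of germs.

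**(3)** The sequence $0\to E(-R)\to E\to E|_R\to0$ shows that $\operatorname{Ext}^2(E,E)=0$. The exceptional summands are locally free [KO] and $\mu$-stable, and have no higher Ext groups between them. Ordered by slope, the distinct ones form a strong exceptional collection.

Let $A=E_a$ and $B=E_b$ be non-exceptional, with $a\ne b$ and $\mu(B)\le\mu(A)$. Put $\nu=\nu(B)-\nu(A)$ and $\eta=\nu-K/2$. Both $\chi(A,A)$ and $\chi(B,B)$ are at most $0$, so $\Delta(A),\Delta(B)\ge1/2$. Since $\chi(A,B)=\hom(A,B)\ge0$, formula (2) gives
$$\eta^2\ge K^2/4+2\big(\Delta(A)+\Delta(B)-1\big)\ge K^2/4 .$$

The groups $\operatorname{Ext}^1(A,B)$ and $\operatorname{Ext}^2(A,B(-R))$ vanish, so $\operatorname{Ext}^1_R(A|_R,B|_R)=0$. Riemann–Roch on $R$ gives $\nu\cdot R\ge-1$. Adjunction then gives $\eta\cdot R\ge R^2/2\ge0$.

As $R$ is nef and nonzero, $\eta$ lies in the component of $\{\eta^2>0\}$ containing the ample cone. By the Hodge index theorem,
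$$K^2/2\ \ge\ \mu(B)-\mu(A)+K^2/2\ =\ -K\cdot\eta\ \ge\ \sqrt{K^2\,\eta^2}\ \ge\ K^2/2 .$$
Equality holds throughout. Hence $\eta=-K/2$, so $\nu=0$, and $\Delta(A)=\Delta(B)=1/2$. ∎

## 4. Proofs of Theorems B and C

We use two standard boundedness theorems ([HL, §3.3], [La]):

- Torsion-free sheaves with fixed $r$ and $c_1$, with $\mu_{\max}$ bounded above and $\chi$ bounded below, form a bounded family.
- Pure one-dimensional sheaves of fixed class, whose subsheaves have slopes bounded above, form a bounded family.

**Proposition 4.1.** *Fix a class $v$ of rank $r>0$ and an integer $e$. The sheaves $E$ of class $v$ with $\dim\operatorname{End}E\le e$ form a bounded family.*

*Proof.* Let $T_0\subset E$ be the maximal zero-dimensional subsheaf, of length $l$, and put $E'=E/T_0$. Since $\operatorname{Ext}^2(E',T_0)=0$,
$$rl+\operatorname{ext}^1(E',T_0)=\hom(E',T_0)\le e .$$
So $l\le e$, and $\dim\operatorname{End}E'\le\hom(E',E)+\operatorname{ext}^1(E',T_0)\le2e$. We may therefore assume $T_0=0$.

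Let $T$ be the torsion of $E$, and put $B=E/T$. For a standard filtration, Lemma 2.1 gives $\gamma\le2e-\chi(v,v)$. By (3), $d(T)$ is bounded, so the effective class $c_1(T)$ lies in a finite set. Also $\mu_{\max}(B)-\mu_{\min}(B)\le\gamma$, so $\mu_{\max}(B)$ is bounded.

For any $T'\subset T$ we have $\operatorname{Hom}(B,T')\subset\operatorname{End}E$ and $\operatorname{Ext}^2(B,T')=0$. Hence
$$r\chi(T')-c_1(B)\cdot c_1(T')=\chi(B,T')\le e .$$
So $\chi(T')$ is uniformly bounded above. Taking $T'=T$ bounds $\chi(B)$ below, so the sheaves $B$ form a bounded family. Then $T$ has finitely many possible classes, and the bound on $\chi(T')$ shows that the sheaves $T$ form a bounded family. So do the extensions $E$. ∎

**Proof of Theorem B.** Finite type follows from Proposition 4.1.

A simple sheaf $E$ of positive rank has no zero-dimensional subsheaf, since otherwise there would be a nonzero map $E\to\mathcal O_x\to E$. Choose $C\in|-K|$ containing no associated point of $E$. A nonzero map $E\to E\otimes K\subset E$ would be an endomorphism vanishing along $C$, hence not a scalar. So $\operatorname{Ext}^2(E,E)=0$, and $\operatorname{Spl}(v)$ is smooth.

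Apply Corollary 2.2 to standard filtrations. If $E$ is not $\mu$-stable, then $m\ge2$. If it is not $\mu$-semistable, then also $\gamma\ge\iota$. If it has torsion, then $\gamma\ge\iota r$ by (3). This proves density and both bounds.

For sharpness, take a smooth rational curve $\ell$ with $-K\cdot\ell=\iota$. Take a $\mu$-stable bundle $B$ of rank $r$ with $c_1(B)\cdot\ell=1$. For $r\ge2$ such bundles exist when $c_2\gg0$. The class $K+\ell$ is nonzero and has degree $\iota-K^2\le0$. Hence
$$\operatorname{Ext}^2(B,B(-\ell))=\operatorname{Hom}(B,B(K+\ell))^*=0.$$
So restriction to $\ell$ is smooth, and after deforming $B$ we have $B|_\ell=\mathcal O(1)\oplus\mathcal O^{r-1}$.

Put $T=\mathcal O_\ell(-1)$. Then $\operatorname{Hom}(B,T)=0$ and $\operatorname{Ext}^1(B,T)=\mathbb C$. The nonsplit extension of $B$ by $T$ is simple, with $n=1$ and $\gamma=\iota r$. The torsion filtration is canonical, so forgetting it preserves dimension. We obtain a locus of codimension exactly $\iota r+1$. ∎

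**Proof of Theorem C.** The number $e=\dim\operatorname{End}E$ is constant on a fine moduli space [D, Prop. 2.2 and §2.4]. Fix $v$ and $e$. By Proposition 4.1, all fine moduli spaces with these invariants define open subsets of one stack of finite type. Noetherianity gives the statement on chains and the existence of maximal spaces.

It also shows that finitely many fine moduli spaces cover the union of all of them. The variety structure of a fine moduli space is determined by its set of sheaves [D, Prop. 2.1]. So these varieties glue to a reduced scheme $Y$ of finite type, possibly not separated. The fine moduli spaces with invariants $(v,e)$ are exactly the irreducible separated open subsets of $Y$.

Let $Z_1,\dots,Z_k$ be the irreducible components of the complement of the diagonal in its closure in $Y\times Y$. An open set $U$ is separated if and only if $U\times U$ misses every $Z_i$. As $Z_i$ is irreducible, $U\times U$ misses it if and only if $U$ misses $\overline{p_1(Z_i)}$ or $\overline{p_2(Z_i)}$.

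Remove from $Y$ one of these two closed sets for each $i$, and also remove all irreducible components of $Y$ but one. This produces finitely many separated open sets, each irreducible or empty. Every irreducible separated open set lies in one of them. So there are finitely many maximal ones. ∎

**Remark.** Positive rank is necessary. On $\mathbb P^1\times\mathbb P^1$, let $\mathcal C\to\mathbb P^3$ be the universal curve of type $(1,1)$; its total space is smooth. Let $\mathcal D\subset\mathcal C$ be the divisor swept out by the $(1,0)$-components of the reducible fibres. Each family $\mathcal O_{\mathcal C}(k\mathcal D)$, for $k\in\mathbb Z$, maps $\mathbb P^3$ injectively, hence openly, into the smooth three-dimensional space $\operatorname{Spl}(v)$. These are infinitely many distinct projective fine moduli spaces with a common dense open subset.

## 5. Proof of Theorem D

Now $X=\mathbb P^2$ and $v$ has rank $r>0$. Write $M(v)$ for the Gieseker moduli space and $\vee$ for the derived dual. An open subset of a variety is *large* if its complement has codimension at least two.

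### 5.1. Results quoted

The heart $\operatorname{Coh}^\beta$ consists of complexes with cohomology in degrees $-1$ and $0$, such that $H^{-1}$ is torsion-free with all Harder–Narasimhan slopes $c_1/r\le\beta$, and $H^0$ has all slopes $>\beta$. For $\alpha>0$, the condition $\sigma_{\beta,\alpha}$ is given on this heart by the tilt slope
$$\frac{\mathrm{ch}_2-\beta c_1+\frac12(\beta^2-\alpha^2)r}{c_1-\beta r}.$$
Stability is understood up to shift.

Call $\sigma$ *left* if $\beta<c_1(v)/r$, and *right* if $\beta>c_1(v)/r$. The points of $M_\sigma(v)$ lie in $\operatorname{Coh}^\beta$ in the first case and in $\operatorname{Coh}^\beta[-1]$ in the second. *Generic* means left or right and on no wall for $v$.

**(P1)** ([DL], [LP]; see also [CHW, §2].) If nonempty, $M(v)$ is irreducible. A stable sheaf $A$ is exceptional or satisfies $\chi(A,A)\le-1$. An exceptional bundle is determined by its slope, and its rank and $c_1$ are coprime. Stable sheaves that are not locally free have codimension at least $r-1$.

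If $\dim M(v)>0$, its Picard rank is $1$ or $2$, and is the same for $v$ and $v^\vee$. The rank is $1$ if $\chi(F,v)=0$ for an exceptional bundle $F$ of the same slope as $v$.

**(P2)** (Drézet; see [D, proof of Prop. 3.9].) If $v$ is not primitive, that is, $\gcd(r,c_1,\chi)>1$, then no nonempty open set of stable sheaves in $M(v)$ carries a universal family.

**(P3)** ([ABCH], [BMW], [LZ, §2].) Stability is open in families and in $\sigma$, and walls are locally finite. For $v$ primitive and $\sigma$ generic, a nonempty $M_\sigma(v)$ is a smooth irreducible projective variety with a universal family. For left $\sigma$ with $\alpha\gg0$, it is $M(v)$. If $A,B\in\operatorname{Coh}^\beta$ are semistable of the same finite tilt slope, then $\operatorname{Ext}^{\ge2}(A,B)=0$.

Derived duality identifies $M_{\sigma_{\beta,\alpha}}(v)$ with $M_{\sigma_{-\beta,\alpha}}(v^\vee)$ for generic $\sigma_{\beta,\alpha}$ [M].

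**(P4)** Let $v$ be primitive and let $M=M(v)$ have Picard rank two. Its divisor classes are the determinant classes $\lambda_{\mathcal E}(\zeta)=-c_1(p_!(\mathcal E\otimes\zeta))$ with $\chi(v\otimes\zeta)=0$. Such a class is *primary* if $\zeta$ has positive rank, and *secondary* if $\zeta$ has negative rank [CHW, §2]. Put $R(D)=\bigoplus_{k\ge0} H^0(M,kD)$.

- **(a)** If $D$ is big, primary, and outside a finite set of rays, then $\operatorname{Proj}R(D)=M_\sigma(v)$ for a generic left $\sigma$. The birational map from $M$ is the identity on common stable objects. See [BMW, Thm. 1.1], completed by [LZ, Thm. 0.2].
- **(b)** If $r\le2$ and $D$ is big and secondary, then $\operatorname{Proj}R(D)$ is the target of the Hilbert–Chow or Donaldson–Uhlenbeck–Yau contraction $j$ of $M$. Indeed, the exceptional divisor of $j$ spans the secondary edge of the effective cone [CHW, §1]. The class $K_M$ is numerically trivial on the fibres of $j$ [BMW, §3].

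We regard $\operatorname{Spl}(v)$, the spaces $M_\sigma(v)$, and
$$M^+=M(v),\qquad M^-=\{G^\vee:G\in M(v^\vee)\}$$
as open subspaces of the algebraic space of simple complexes without negative self-extensions [Lie]. In Lemmas 5.1 and 5.2, $v$ is primitive.

### 5.2. Three lemmas

**Lemma 5.1.** *For generic left $\sigma$, the set $M_\sigma(v)\setminus M^+$ has codimension at least $4$ in $M_\sigma(v)$.*

*Proof.* Fix $\beta$ and decrease $\alpha$ from a large value. Finitely many walls are crossed, and all nonempty moduli spaces have dimension $1-\chi(v,v)$. So it suffices to bound the locus of objects that are stable just below a wall and unstable just above it.

Let $E_1,\dots,E_m$ be the Harder–Narasimhan factors of such an object just above the wall. On the wall they are semistable of the same finite tilt slope. By (P3), Lemma 2.1 applies.

Put $b_i=c_1(E_i)-\beta r_i>0$. The derivative of the tilt slope of $E_i$ with respect to $\alpha$ is $-\alpha r_i/b_i$. Hence $r_i/b_i<r_j/b_j$ for $i<j$. So
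$$r_jd_i-r_id_j=3(r_jb_i-r_ib_j)$$
is a positive multiple of $3$. Corollary 2.2 gives codimension at least $1+3$. ∎

**Lemma 5.2.** *Let $U\subset\operatorname{Spl}(v)$ be a separated open subscheme of positive dimension. Then $U\cap M^+$ or $U\cap M^-$ is large in $U$. If $M^+$ has Picard rank two, the $\mu$-stable sheaves form a large subset of $\operatorname{Spl}(v)$.*

*Proof.* If the $\mu$-stable locus is large, there is nothing to prove. Otherwise let $\Gamma\subset\operatorname{Spl}(v)$ be a prime divisor missing it. By Theorem B and Corollary 2.2, a very general member of $\Gamma$ is an extension of two $\mu$-stable sheaves $A,B$ of equal slope, with $\chi(A,B)=\chi(B,A)=-1$. By (2),
$$-2=\frac{r_B}{r_A}\chi(A,A)+\frac{r_A}{r_B}\chi(B,B).$$
If neither sheaf is exceptional, (P1) forces $r_A=r_B$ and $\chi(A,A)=\chi(B,B)=-1$. Then $v=2[A]$, which is not primitive.

So one factor is the exceptional bundle $F$ with the slope of $v$, and $\chi(F,v)=1-1=0$. In particular $M^+$ has Picard rank one. This proves the last assertion.

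Put $\rho=r(F)$ and write $v=a[F]-b[\mathcal O_x]$ with integers $a,b$. Then $\chi(F,v)=0$ gives $a=b\rho$, and primitivity gives $b=1$. So $r=\rho^2$, and $r\ge4$ because $r\ne1$.

The other factor $G$ has class $v-[F]$ and rank at least $2$. It varies in an irreducible family whose general member is locally free. For general $G$ there are no nonzero maps between $F$ and $G$, and both $\operatorname{Ext}^1$ groups between them are one-dimensional. Let
$$0\to G\to E_+(G)\to F\to0,\qquad 0\to F\to E_-(G)\to G\to0$$
be the nonsplit extensions. They are simple. Let $\Gamma_\pm$ be the closures of the loci they sweep out. The two stacks of extensions are irreducible, so $\Gamma$ is $\Gamma_+$ or $\Gamma_-$.

The only nonzero proper saturated subsheaf of $E_+(G)$ of the same slope is $G$, and $\Delta(G)>\Delta(F)$. So $E_+(G)\in M^+$. Dually, $E_-(G)\in M^-$.

We claim that $U$ cannot meet both $\Gamma_+$ and $\Gamma_-$. If it did, it would contain both $E_\pm(G)$ for general $G$. The map $\operatorname{Ext}^1(E_+,E_+)\to\operatorname{Ext}^1(G,F)$ is onto. So there is a deformation $\mathcal E$ of $E_+$ over a smooth curve whose Kodaira–Spencer class has nonzero image there. The elementary modification $\ker(\mathcal E\to F)$ has as special fibre the extension defined by that image, namely $E_-$. Its other fibres are unchanged. This contradicts the separatedness of $U$.

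If $U$ misses $\Gamma_-$, then $U\cap M^+$ is large. If $U$ misses $\Gamma_+$, then $U\cap M^-$ is large: $\mu$-stable bundles lie in $M^-$, and the remaining $\mu$-stable sheaves have codimension at least $r-1\ge3$. ∎

**Lemma 5.3.** *Let $U$ be a smooth variety, and let $\mathcal P,\mathcal Q$ be perfect complexes on $U\times X$.*

1. *If $\operatorname{Ext}^{<0}(\mathcal P_u,\mathcal Q_u)=0$ for all $u$, then every morphism $\mathcal P\to\mathcal Q$ defined over a large open subset of $U$ extends over $U$.*
2. *Suppose all $\mathcal P_u$ have cohomology sheaves in degrees $[a,a+l]$, and $\mathcal P_u=0$ outside a closed subset of codimension greater than $l$. Then $\mathcal P=0$.*

*Proof.* Let $p$ be the projection to $U$.

(1) Locally, $Rp_*R\mathcal Hom(\mathcal P,\mathcal Q)$ is a complex of vector bundles in degrees $\ge0$. Morphisms are sections of its $H^0$. This is the kernel of a map of vector bundles, so Hartogs' theorem applies.

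(2) Suppose $\mathcal P_u\ne0$. For $k\gg0$, the complex $Rp_*\mathcal P(k)$ is represented near $u$ by a non-exact complex of free modules in degrees $[a,a+l]$. By the intersection theorem of Peskine–Szpiro and Roberts, every component of the support of such a complex has codimension at most $l$. This is a contradiction. ∎

### 5.3. The classification

By (P3), the open sets in Theorem D are quasi-projective fine moduli spaces.

Conversely, let $U$ be a quasi-projective fine moduli space of simple sheaves, with universal family $\mathcal E$. The universal property identifies $U$ with an open subscheme of $\operatorname{Spl}(v)$. By Theorem B, $U$ is smooth and its general member is $\mu$-stable. By (P2), $v$ is primitive. If $\dim U=0$, then $U=M^+$. So assume $\dim U>0$.

**Step 1: a first model.** By Lemma 5.2, choose $M\in\{M^+,M^-\}$ with $U\cap M$ large in $U$. In Picard rank two, choose $M=M^+$.

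Line bundles on $M$ and their sections restrict to $U\cap M$ and then extend uniquely to $U$. For a section $s$, write $M_s$ and $U_s$ for the nonvanishing loci.

**Step 2: an adapted divisor.** Call $D\in\operatorname{Pic}M$ *adapted* if it has finitely many sections $s$ such that the $U_s$ are affine and cover $U$, and each $U\cap M_s$ is large in $M_s$.

Adapted classes exist. Take a line bundle $L$ on $U$ with sections whose nonvanishing loci are affine and cover $U$. Extend $L|_{U\cap M}$ to a class $L'$ on $M$. Let $Z$ be the divisorial part of $M\setminus U$. For $a\gg0$, the chosen sections extend to sections of $L'+aZ$ vanishing on $Z$. So $L'+aZ$ is adapted.

If $D$ is adapted and $A\in\operatorname{Pic}M$, then $mD+A$ is adapted for all $m\gg0$. To see this, choose on each $U_s$ finitely many sections $t$ of $A$ without common zero. By Hartogs' theorem they extend to $M_s$. For $m\gg0$, each $s^{m-1}t$ extends to $M$, and the sections $s^mt$ have the required properties.

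In Picard rank two we may therefore choose $D$ outside any given finite set of rays.

For adapted $D$, Hartogs' theorem gives
$$\mathcal O(U_s)=\mathcal O(U_s\cap M_s)=\mathcal O(M_s)=R(D)_{(s)} .$$
So $D$ is big, and $U_s$ is the affine chart of $\operatorname{Proj}R(D)$ defined by $s$. These identifications glue to a birational local isomorphism $U\to\operatorname{Proj}R(D)$. It is an open immersion because $U$ is separated.

**Step 3: a Bridgeland model.** We find a generic $\sigma$ and an open immersion $\phi:U\to N=M_\sigma(v)$ such that $U\cap N$ is large in $U$ and $\phi$ is the identity on it. There are four cases.

*Picard rank one.* Here $D$ is ample. Take $N=M$.

*Picard rank two, $D$ primary.* Take $N=\operatorname{Proj}R(D)$, by (P4a). By Lemma 5.1, $N_s\cap M$ is large in $N_s$. It is contained in $M_s$, so it lies in $U$ outside codimension two. Thus $N_s\cap U$ is large in $N_s\cong U_s$, as required.

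*Picard rank two, $D$ secondary, $r\ge3$.* By Lemma 5.2 for $v$ and $v^\vee$, and by (P1), the $\mu$-stable bundles form a large subset of each of $U$, $M^+$ and $M^-$. So we may replace $M^+$ by $M^-$, and $D$ remains adapted. Serre duality gives
$$\lambda_{\mathcal E}(\zeta)=\lambda_{\mathcal E^\vee}(-\zeta^\vee\otimes K).$$
Hence $D$ is primary on $M(v^\vee)$. Apply (P4a) and Lemma 5.1 to $v^\vee$, and dualize. The argument of the previous case then gives $N$, with $\sigma$ right.

*Picard rank two, $D$ secondary, $r\le2$.* By (P4b), $U$ is a smooth open subset of the target of $j$. Over $U$, the relative canonical divisor of $j$ is effective, and its support is the whole exceptional locus. It is also numerically trivial on fibres. By the negativity lemma it is zero, so $j$ is an isomorphism over $U$. Take $N=M$.

**Step 4: the families agree.** Let $\mathcal F$ be the pullback by $\phi$ of the universal family on $N$. After twisting by a line bundle from $U$, we have $\mathcal E\cong\mathcal F$ over the large set $U\cap N$. We show that this isomorphism extends.

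*Suppose $\sigma$ is left.* The objects $\mathcal F_u$ lie in degrees $[-1,0]$. By Lemma 5.3(1), the isomorphism extends to a morphism $f:\mathcal F\to\mathcal E$. Its cone has fibres in degrees $[-2,0]$.

By Lemma 5.1, $\mathcal F_u$ is a sheaf on an open set $U_1$ whose complement has codimension at least $4$. Over $U_1$, the fibres of the cone lie in degrees $[-1,0]$. So the cone vanishes over $U_1$, by Lemma 5.3(2) with $l=1$. It then vanishes over $U$, by the same lemma with $l=2$.

*Suppose $\sigma$ is right.* The objects $\mathcal F_u$ lie in degrees $[0,1]$. This time we extend the isomorphism to $f:\mathcal E\to\mathcal F$. Its cone has fibres in degrees $[-1,1]$.

Let $U_1$ be the open set where $\mathcal E_u$ is torsion-free and $\mathcal F_u\in M^-$. Its complement has codimension at least $4$, by Theorem B and the dual of Lemma 5.1. Let $W\subset U_1\times X$ be the open set where both families are vector bundles. It meets every fibre in the complement of a finite set.

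On $W$, the section $\det f$ has no zeros in codimension one, hence no zeros. So for $u\in U_1$, the map $\mathcal E_u\to H^0(\mathcal F_u)$ is generically an isomorphism, and therefore injective. The fibres of the cone over $U_1$ thus lie in degrees $[0,1]$. Two applications of Lemma 5.3(2) again show that the cone is zero.

In both cases $\mathcal E\cong\mathcal F$. Every member of $U$ is therefore $\sigma$-stable, and $U$ is an open subset of $M_\sigma(v)$.

Finally, an admissible simple sheaf has an affine neighbourhood in its fine moduli space, and the classification applies to that neighbourhood. Conversely, a $\sigma$-stable sheaf of primitive class remains stable for a nearby generic $\sigma$, so it is admissible by (P3). ∎
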